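# A short proof of Haspot's Prodi–Serrin criterion for the compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haspot's criterion says that a strong solution of the barotropic Navier–Stokes equations on $\mathbb T^2$ or $\mathbb T^3$ can be continued as long as certain Lebesgue norms of its density stay finite. We give an elementary proof of a stronger statement. The point is that the energy estimate for the acceleration closes directly, by Hölder's inequality, before any bound on $\nabla u$ or $\sup\rho$ is known. This removes the $H^1$ estimate of the velocity, the commutator theorem and the Besov space analysis from the proof.

## 1. Results

On the torus $\mathbb T^N$ of volume one, $N\in\{2,3\}$, consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \rho\dot u=Lu-\nabla P+\rho g. \tag{1}
$$
Here $\dot u=\partial_tu+u\cdot\nabla u$, the pressure is $P=a\rho^\gamma$ with $a>0$, $\gamma\ge1$, and
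$$
L=\mu\Delta+\xi\nabla\operatorname{div},\qquad \mu>0,\qquad \xi=\mu+\lambda\ge0,\qquad \nu=\mu+\xi .
$$
We write $\|\cdot\|_s$ for the norm of $L^s(\mathbb T^N)$ and $\bar f$ for the mean of $f$. In mixed spaces such as $L^pL^q$, time comes first. The time $T$ is finite.

The main theorem of [7] is the following continuation criterion. Its solution class is recalled in Section 4.

**Theorem H** (Haspot [7, Theorem 4]). *Let $\lambda=0$ and $\varepsilon>0$. Let $\rho_0\in B^{1+\varepsilon}_{N,\infty}$ with $\inf\rho_0>0$, and let $u_0\in L^\infty\cap H^{N/2-1+\varepsilon}$. Let $g$ be bounded, with $t^{7/2}\nabla g\in L^2L^4$ and $t^{5/2}\partial_tg\in L^2L^2$ on bounded time intervals. Suppose that a strong solution on $[0,T)$ satisfies $\rho\in L^{\gamma+1}(0,T;L^{(N+1+\varepsilon)\gamma})$ and*
$$
\rho\in L^\infty(0,T;L^{9+\varepsilon}\cap L^{3\gamma+3/2})\ \ (N=3),\qquad
\rho\in L^\infty(0,T;L^{2\gamma+1})\ \ (N=2).
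$$
*Then $\nabla u\in L^1(0,T;L^\infty)$ and the solution extends beyond $T$.*

In [7] there is a further lower bound on $\gamma$, which we do not need. We also allow more general forces and solutions. Assume only
$$
g\in L^2_{\rm loc}\big((0,\infty);H^1\cap L^\infty\big),\qquad\text{and put}\qquad z=\dot u-g .
$$
We call a solution of (1) *strong on $[0,T)$* if, for some $r>N$ and all $0<t_0<t_1<T$,
$$
\begin{gathered}
\rho,\ 1/\rho\in L^\infty(0,t_1;L^\infty),\qquad u\in L^\infty(0,t_1;L^2)\cap L^1(0,t_1;W^{1,\infty}),\\
z\in L^1(0,t_1;L^r)\cap L^\infty(t_0,t_1;L^2)\cap L^2(t_0,t_1;H^1).
\end{gathered}\tag{2}
$$

**Theorem 1.** *Let $(\rho,u)$ be strong on $[0,T)$, with $\rho_0\in W^{1,r}$ for some $r>N$. Let $p>N$ satisfy*
$$
p^2\xi^2<4(p-1)\,\nu\Big(\xi+\frac{\mu}{N-1}\Big). \tag{3}
$$
*Suppose that*
$$
\rho\in L^\infty(0,T;L^q),\qquad P\in L^p(0,T;L^\sigma), \tag{4}
$$
*where*

- *if $N=3$: $\ p<5$, $\ q=\frac{3(p-1)}{p-3}$ and $\sigma=\frac{3p}{p+1}$;*
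- *if $N=2$: $\ q>\frac{2(p-1)}{p-2}$ and $\sigma>2$.*

*Then $\nabla u\in L^1(0,T;L^\infty)$ and $(\rho,u)$ extends beyond $T$ as a strong solution.*

For $\lambda=0$, condition (3) reads $p^2<8N(p-1)/(N-1)$, which holds for $N<p\le6$. Taking $p$ close to $5$ if $N=3$, and $p=6$ if $N=2$, gives the following.

**Corollary 2.** *If $\lambda=0$, hypothesis (4) may be replaced by $\rho\in L^\infty(0,T;L^q)$ for some*
$$
q>\max\{6,\ 5\gamma/2\}\quad(N=3),\qquad q>\max\{5/2,\ 2\gamma\}\quad(N=2).
$$

These thresholds are below the exponents of Theorem H for every $\gamma\ge1$, and its mixed-norm hypothesis is not needed.

### Earlier work

Criteria assuming a *bounded* density go back to Desjardins [6] in two dimensions. In three dimensions they are due to Sun–Wang–Zhang [14] and Huang–Li–Xin [9] for $\lambda<7\mu$; see also [7, Theorem 3]. Li–Yin–Zheng [11] recently reached $\lambda<(5+2\sqrt{10})\mu$, in the setting of the Navier–Stokes/Cahn–Hilliard system. This is also the range in which (3) holds for some $p>3$ when $N=3$.

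Criteria assuming $\rho\in L^\infty L^q$ for a sufficiently large finite $q$ were obtained by Choe–Jin [3] for $\xi=0$ and by Wen–Zhu [15] in $\mathbb R^3$ for $\lambda<29\mu/3$. Choe–Yang [4] allow all physical viscosities but also assume $\operatorname{div}u\in L^\infty L^3$. Several of these papers allow vacuum or other domains, which neither Theorem H nor this note treats.

Haspot's proof has four parts:

1. Arbitrarily high integrability of $u$, with an appeal to the De Giorgi estimates of Mellet and Vasseur.
2. An $H^1$ estimate for the effective velocity, using the Bogovskii operator.
3. An upper bound on $\rho$, from the Coifman–Lions–Meyer–Semmes commutator theorem.
4. A separate bounded-density criterion, proved with Hoff's $H^1$ and acceleration estimates and with transport theory in Besov spaces.

The simplest proof I know of a bounded-density criterion in three dimensions is [14]. It runs through the energy inequality, a moment estimate, the $H^1$ estimate, the acceleration estimate and a logarithmic Gronwall argument. The proofs in [4, 11] also prove the $H^1$ estimate first and use it to close the acceleration estimate.

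### What is new

The acceleration estimate needs neither the $H^1$ estimate nor a bounded density. Let $w$ be the effective velocity, so that $Lw=\rho z$. For $N=3$ and $p=4$, the term to be controlled satisfies
$$
\|\nabla w\|_4^4\lesssim\|w\|_{12}^2\,\|\rho z\|_{12/5}^2
\lesssim\|w\|_{12}^2\,\|\rho\|_9^{3/2}\,\|\sqrt\rho\,z\|_2\,\|\nabla z\|_2 .
$$
The last factor is absorbed by the dissipation. What remains is a *linear* Gronwall inequality with coefficient $\|w\|_{12}^4$, and the moment estimate shows that this coefficient is integrable. The bound on $\rho$ then follows from Sobolev's embedding.

Thus parts 2 and 3 above disappear, and one moment of fixed order replaces part 1. The whole proof uses two integral estimates before the logarithmic argument, where [14] uses four under the stronger hypothesis that $\rho$ is bounded.

The remaining ingredients are known, and we derive the estimates we use. The moment and acceleration identities are Hoff's [8]. The use of pressure damping to control $\|P\|_4$ follows [8, 10]. The effective velocity and the final logarithmic argument appear in [7, 14].

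## 2. Preliminaries

Fix $t_0\in(0,T)$. Constants may depend on $T$, on $g$, on the norms in (4) and on the solution up to time $t_0$. They never depend on $t<T$.

**Exponents.** Take $k=6$ if $N=3$, and $k$ large and finite if $N=2$, so that $H^1\subset L^k$. Put $m=pk/2$. We may assume
$$
\frac1\sigma-\frac1m\;=\;\frac12-\frac1k\;=\;\frac1p+\Big(1-\frac1p\Big)\frac1q . \tag{5}
$$
For $N=3$ these are the given values of $q$ and $\sigma$. For $N=2$, the values defined by (5) decrease to $2(p-1)/(p-2)$ and $2$ as $k\to\infty$, so (4) holds for them when $k$ is large. Moreover
$$
\frac1q+\frac1k<\frac1N. \tag{6}
$$
For $N=3$ this is the condition $p<5$, and for $N=2$ it follows from (5). On a first reading, take $N=3$, $p=4$, $q=9$, $m=12$, $\sigma=12/5$.

**Effective velocity.** Put $v=\nu^{-1}\nabla\Delta^{-1}(P-\bar P)$ and $w=u-v$. Since $Lv=\nabla P$,
$$
Lw=\rho z,\qquad \operatorname{div}u=\operatorname{div}w+\nu^{-1}(P-\bar P). \tag{7}
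$$
The Calderón–Zygmund inequality gives, for $1<s<\infty$,
$$
\|\nabla v\|_s\le C\|P\|_s,\qquad \|\nabla^2v\|_s\le C\|\nabla P\|_s,\qquad \|\nabla^2w\|_s\le C\|\rho z\|_s. \tag{8}
$$
We also use its classical logarithmic endpoint (cf. [1]), obtained by splitting the kernel at a small radius. With $[\,\cdot\,]_\alpha$ the Hölder seminorm, $0<\alpha<1$,
$$
\|\nabla v\|_\infty\le C(1+\|P\|_\infty)\log(e+[P]_\alpha). \tag{9}
$$
By (2) and (8), on compact subintervals of $(0,T)$ we have $w\in L^\infty H^2$, $u\in L^\infty W^{1,6}$ and $\partial_tu\in L^2L^2$.

**Poincaré inequality.** The mass $M=\int\rho$ is constant, and $M\bar f=\int\rho f-\int\rho(f-\bar f)$. Since $q>2$, the norm $\|\rho\|_2$ is bounded. Hence
$$
\|f\|_k\le C\Big(\|\nabla f\|_2+\Big|\int\rho f\Big|\Big). \tag{10}
$$
In particular $\|z\|_k\le C\|\nabla z\|_2$, because $\int\rho z=\int Lw=0$.

**The flow.** Let $X(t,\cdot)$ be the flow of $u$, and put $V(t)=\int_0^t\|\nabla u\|_\infty$, which is finite for $t<T$. Both $X$ and its inverse are $e^{V}$-Lipschitz. The continuity equation gives
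$$
(\rho\circ X)\det\nabla X=\rho_0,\qquad \partial_t(\log\rho\circ X)=-(\operatorname{div}u)\circ X. \tag{11}
$$

## 3. Proof of Theorem 1

### Step 1. The moment estimate: $w\in L^p(t_0,T;L^m)$

Put $Y=\int\rho|u|^p$ and $J=\int|u|^{p-2}|\nabla u|^2$. Testing the momentum equation with $\phi=|u|^{p-2}u$ gives
$$
\frac1pY'+\int\big(\mu\nabla u:\nabla\phi+\xi\operatorname{div}u\operatorname{div}\phi\big)=\int P\operatorname{div}\phi+\int\rho g\cdot\phi .
$$
At a point where $u\ne0$, choose orthonormal coordinates with $u=|u|e_1$. Put $A=\partial_1u_1$ and $B=\operatorname{div}u-A$. The viscous integrand, divided by $|u|^{p-2}$, is
$$
\begin{aligned}
&\mu\big(|\nabla u|^2+(p-2)|\nabla u_1|^2\big)+\xi(A+B)\big((p-1)A+B\big)\\
&\qquad\ge(p-1)\nu A^2+p\xi AB+\Big(\xi+\frac\mu{N-1}\Big)B^2 .
\end{aligned}
$$
By (3), the right side is positive unless $A=B=0$. In that case the left side is at least $\mu|\nabla u|^2$. So the left side is a positive definite quadratic form in $\nabla u$, and the viscous integral is at least $cJ$ with $c>0$.

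Apply (10) to $|u|^{p/2}$. Since $(\int\rho|u|^{p/2})^2\le MY$, we get
$$
\|u\|_m^p\le C(J+Y).
$$
By (5), $\frac1\sigma+\frac{p-2}{2m}+\frac12=1$. Therefore
$$
\Big|\int P\operatorname{div}\phi\Big|\le C\|P\|_\sigma\|u\|_m^{(p-2)/2}J^{1/2}\le C\|P\|_\sigma(J+Y)^{1-1/p}.
$$
The force term is at most $\|g\|_\infty(M+Y)$. Young's inequality now gives
$$
Y'+cJ\le C\|P\|_\sigma^p+C(1+\|g\|_\infty)(1+Y).
$$
Thus $Y$ is bounded and $J$ is integrable on $(t_0,T)$, so $u\in L^p(t_0,T;L^m)$.

Finally, $\frac1\sigma-\frac1m\le\frac1N$ by (5), so Sobolev's inequality and (8) give $\|v\|_m\le C\|P\|_\sigma$. Hence
$$
\int_{t_0}^T\|w\|_m^p\,dt<\infty. \tag{12}
$$

### Step 2. The acceleration estimate

Let $\mathcal Df=\partial_tf+\partial_l(u_lf)$, with summation over repeated indices. The product rule and (11) give, in the sense of distributions,
$$
\begin{aligned}
\mathcal D\,\partial_jf&=\partial_j\mathcal Df-\partial_l(f\,\partial_ju_l),\\
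\mathcal D\,\partial_ju&=\partial_j\dot u+(\operatorname{div}u)\,\partial_ju-\partial_ju_l\,\partial_lu,\\
\mathcal D(P^n)&=(1-n\gamma)P^n\operatorname{div}u .
\end{aligned}
$$
(The first two identities extend from smooth functions to $f\in L^2L^2$ and $u\in L^2H^1$ by density.)

The momentum equation is $\rho z=\operatorname{div}S$, where $S=\mu\nabla u+(\xi\operatorname{div}u-P)I$. Applying $\mathcal D$ and these identities, we obtain
$$
\mathcal D(\rho z)=Lz+Lg+\operatorname{div}Q,\qquad |Q|\le C\big(|\nabla u|^2+P^2\big). \tag{13}
$$

We may test (13) with $z$. Indeed, its right side has the form $\operatorname{div}H$ with $H\in L^2_{\rm loc}L^2$. In the variable $\tilde z=z\circ X\in L^2_{\rm loc}H^1$, the equation gives $\partial_t(\rho_0\tilde z)\in L^2_{\rm loc}H^{-1}$. The usual energy identity with pivot space $L^2(\rho_0\,dx)$ then yields $\frac12\frac d{dt}\int\rho|z|^2=-\int H:\nabla z$.

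By Young's inequality and (8), it follows that
$$
\frac d{dt}\int\rho|z|^2+\mu\|\nabla z\|_2^2\le C\big(\|\nabla w\|_4^4+\|P\|_4^4+\|\nabla g\|_2^2\big).
$$
The pressure term is controlled by its own damping. The identity for $P^3$ and (7) give
$$
\frac d{dt}\int P^3+\frac{3\gamma-1}\nu\|P\|_4^4=(3\gamma-1)\int P^3\Big(\frac{\bar P}\nu-\operatorname{div}w\Big).
$$
Apply Young's inequality to $P^3\operatorname{div}w$. For a large constant $K$, the functional
$$
E=\int\big(\rho|z|^2+KP^3\big)
$$
then satisfies
$$
E'+\mu\|\nabla z\|_2^2\le C\|\nabla w\|_4^4+C\bar PE+C\|\nabla g\|_2^2. \tag{14}
$$

We now come to the key estimate. Let $\frac1s=\frac12-\frac1m$. Integrating by parts as in [12],
$$
\|\nabla w\|_4^4=-\int w\cdot\partial_j\big(|\nabla w|^2\partial_jw\big)\le C\|w\|_m\|\nabla^2w\|_s\|\nabla w\|_4^2 .
$$
By (8), this gives $\|\nabla w\|_4^4\le C\|w\|_m^2\|\rho z\|_s^2$. Now factor
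$$
\rho|z|=\rho^{1-1/p}\,\big(\rho|z|^2\big)^{1/p}\,|z|^{1-2/p}.
$$
By (5), $\ \frac{1-1/p}q+\frac1p+\frac{1-2/p}k=\frac12-\frac2{pk}=\frac1s$. So Hölder's inequality, (4) and (10) give
$$
\|\rho z\|_s\le\|\rho\|_q^{1-1/p}E^{1/p}\|z\|_k^{1-2/p}\le CE^{1/p}\|\nabla z\|_2^{1-2/p}.
$$
Consequently
$$
\|\nabla w\|_4^4\le C\big(\|w\|_m^pE\big)^{2/p}\big(\|\nabla z\|_2^2\big)^{1-2/p}.
$$
Insert this in (14) and apply Young's inequality:
$$
E'+\frac\mu2\|\nabla z\|_2^2\le C\big(\|w\|_m^p+\bar P\big)E+C\|\nabla g\|_2^2 .
$$
The coefficient of $E$ is integrable by (12) and (4). Gronwall's lemma gives
$$
\sup_{t_0\le t<T}\int\rho|z|^2+\int_{t_0}^T\|\nabla z\|_2^2\,dt<\infty. \tag{15}
$$

### Step 3. The density is bounded above and below

By (6), we may decrease $r>N$ so that $r\le6$ and $\frac1r\ge\frac1q+\frac1k$. Then
$$
\|\nabla w\|_\infty+\|\nabla^2w\|_r\le C\|\rho z\|_r\le C\|\rho\|_q\|z\|_k\le C\|\nabla z\|_2 .
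$$
Using (15) on $(t_0,T)$ and (2) on $(0,t_0)$, we find
$$
\int_0^T\big(\|\nabla w\|_\infty+\|\nabla^2w\|_r\big)\,dt<\infty. \tag{16}
$$
Put $\ell=\log\rho\circ X$ and $h=(\operatorname{div}w)\circ X$. By (7) and (11),
$$
\partial_t\ell+\frac a\nu e^{\gamma\ell}=\frac{\bar P}\nu-h. \tag{17}
$$
The right side lies in $L^1(0,T;L^\infty)$. Dropping the positive exponential bounds $\ell$ from above. The exponential is then bounded, so (17) also bounds $\ell$ from below. Thus $\rho$ and $1/\rho$ are bounded on $[0,T)\times\mathbb T^N$.

### Step 4. The Lipschitz bound and the continuation

Subtract (17) at two points. Since the exponential is increasing, for almost all $x,y$ we have
$$
|\ell(t,x)-\ell(t,y)|\le|\ell(0,x)-\ell(0,y)|+\int_0^t|h(\tau,x)-h(\tau,y)|\,d\tau .
$$
Taking difference quotients in $L^r$ gives
$$
\|\nabla\ell(t)\|_r\le\|\nabla\log\rho_0\|_r+\int_0^t\|\nabla h\|_r\,d\tau .
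$$
Composition with $X(t)$ or its inverse multiplies the $L^r$ norm of a gradient by at most $e^{CV(t)}$. So Step 3 yields
$$
\|\nabla\rho(t)\|_r\le Ce^{CV(t)}. \tag{18}
$$
By Morrey's inequality, $[P]_{1-N/r}\le Ce^{CV}$. Hence (9) gives
$$
V'\le\|\nabla w\|_\infty+C(1+V).
$$
By (16) and Gronwall's lemma, $V(T)<\infty$. That is, $\nabla u\in L^1(0,T;L^\infty)$.

Now (18) bounds $\rho$ in $W^{1,r}$ up to time $T$. Together with (8), (15) and the bound on $Y$, this gives $u\in L^\infty(t_0,T;H^2)$. Therefore
$$
\partial_t\rho=-\operatorname{div}(\rho u)\qquad\text{and}\qquad\partial_tu=z+g-u\cdot\nabla u
$$
belong to $L^2(t_0,T;L^2)$. So $(\rho,u)(t)$ converges in $L^2$ as $t\uparrow T$. The limit lies in $W^{1,r}\times H^2$, and its density is bounded away from zero.

The classical local existence theorem (Lemma A below) gives a solution on some interval $[T,T+\delta]$ with this limit as initial value. Joining the two solutions gives a solution of (1) that satisfies (2) on $[0,T+\delta)$. ∎

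## 4. Deduction of Theorem H

The density hypothesis of Theorem H implies that of Corollary 2. It remains to match the data and the solution classes. We may take $\varepsilon$ small.

**Data.** We have $B^{1+\varepsilon}_{N,\infty}\subset W^{1,r}$ whenever $0<1-N/r<\varepsilon$. Fix such an $r$. The force of Theorem H belongs to $L^2_{\rm loc}((0,\infty);H^1\cap L^\infty)$.

**Haspot's solutions satisfy (2).** His strong solutions are those with the regularity listed in [7, Theorems 2 and 3]. On each $[0,t_1]\subset[0,T)$, this includes
$$
\rho,\ 1/\rho\in L^\infty L^\infty,\qquad u\in L^\infty L^2,\qquad \nabla u\in L^1L^\infty,
$$
and, with $\beta=2-N/2-\varepsilon$,
$$
t^{\beta/2}\dot u\in L^2L^2,\qquad t^{(\beta+1)/2}\dot u\in L^\infty L^2\cap L^2H^1 .
$$
Only the condition $z\in L^1(0,t_1;L^r)$ needs checking. Put $\theta=N/2-N/r$. The inequality $\|f\|_r\le C\|f\|_2^{1-\theta}\|f\|_{H^1}^\theta$ gives $t^{(\beta+\theta)/2}\dot u\in L^2L^r$. Since $\beta+\theta=2-N/r-\varepsilon<1$, Cauchy–Schwarz gives $\dot u\in L^1L^r$. As $g$ is bounded, $z\in L^1L^r$ too.

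**The extension stays in his class.** The solution is unchanged near $t=0$. On $[t_0,T+\delta]$ we have proved
$$
\rho,\ 1/\rho\in L^\infty W^{1,r},\qquad u\in L^\infty H^2,\qquad \dot u\in L^\infty L^2\cap L^2H^1,\qquad \nabla u\in L^1L^\infty .
$$
These bounds imply, on that interval, the finiteness of every norm listed in [7, Theorems 2 and 3]. This proves Theorem H for all $\gamma\ge1$. ∎

**Remark.** Some computations in [7] write the viscous term as $\mu\Delta u+\lambda\nabla\operatorname{div}u$. With that convention, $\lambda=0$ means $\xi=0$. Then (3) holds for every $p$, so that reading of the theorem is covered as well.

## Appendix. Local existence

Every continuation criterion rests on a local existence theorem. The one we need is classical [2, 5, 13], but it is usually stated for other domains. We include a proof for our exact setting.

**Lemma A.** *Let $N<r\le6$. Let $\rho_*\in W^{1,r}$ with $\min\rho_*>0$, let $u_*\in H^2$, and let $g\in L^2(0,1;H^1)$. For some $\delta>0$, system (1) has a solution on $[0,\delta]$ with initial value $(\rho_*,u_*)$ and*
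$$
\rho,\ 1/\rho\in L^\infty W^{1,r},\qquad u\in L^\infty H^2\cap L^2W^{2,r},\qquad z\in L^\infty L^2\cap L^2H^1 .
$$

*Proof.* Let $R\ge1$ and $\delta=R^{-4}$. In this proof, constants depend on the data but not on $R$. Let $\mathcal B$ be the set of vector fields $b$ on $[0,\delta]\times\mathbb T^N$ with
$$
\|b\|_*:=\|b\|_{L^\infty H^2}+\|b\|_{L^2W^{2,r}}+\|\partial_tb\|_{L^2H^1}\le R .
$$
This set is convex, and it is compact in $C([0,\delta];H^1)$ by the Arzelà–Ascoli theorem.

Given $b\in\mathcal B$, solve $\partial_t\rho+\operatorname{div}(\rho b)=0$, $\rho(0)=\rho_*$, along characteristics. Since $\|b\|_{L^1W^{2,r}}\le R\sqrt\delta\le1$, both $\rho$ and $1/\rho$ are bounded by $C$ in $L^\infty W^{1,r}$. Also $\|\partial_t\rho\|_r\le CR$. Put $P=a\rho^\gamma$ and $f=g-b\cdot\nabla b$. Then
$$
\|f\|_{L^2H^1}+\|\partial_tP\|_{L^2L^2}+\|b\|_{L^2L^\infty}\le C(1+R^2\sqrt\delta)\le C.
$$
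Next solve, by Galerkin's method, the linear parabolic system
$$
\partial_t(\rho z)-Lz=Lf-\nabla\partial_tP,\qquad (\rho z)(0)=Lu_*-\nabla(a\rho_*^\gamma).
$$
Its right side is bounded in $L^2H^{-1}$, and its initial value lies in $L^2$. The identity
$$
\langle\partial_t(\rho z),z\rangle=\frac12\frac d{dt}\int\rho|z|^2+\int\rho\,(b\cdot\nabla z)\cdot z
$$
and Gronwall's lemma give uniqueness and the bound $\|z\|_{L^\infty L^2}+\|z\|_{L^2H^1}\le C$.

Define $u=u_*+\int_0^t(z+f)\,d\tau$. The distribution $Lu-\nabla P-\rho z$ vanishes at $t=0$ and has zero time derivative. Hence $Lu=\nabla P+\rho z$. Elliptic regularity and $H^1\subset L^r$ give $\|u\|_*\le C_1$, with $C_1$ independent of $R$.

Choose $R=\max\{1,C_1\}$. Then $b\mapsto u$ maps $\mathcal B$ into itself. This map is continuous. Indeed, if $b_n\to b$, then along a subsequence $\rho_n$ converges uniformly and $z_n$ converges weakly, and uniqueness for the two linear problems identifies the limits.

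Schauder's theorem gives a fixed point $u=b$. For it, $z=\dot u-g$, so $(\rho,u)$ solves (1). ∎
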